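\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\pps}{{p'(\cdot)}}
\newcommand{\Plog}{\mathcal{P}^{\log}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stokes and Poisson problem: from constant to variable exponents]
{From constant to variable exponents in the Stokes and Poisson problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Diening, Lengeler and R\r{u}\v{z}i\v{c}ka on strong and weak solutions of the Stokes system in variable exponent spaces, for bounded $C^{1,1}$ domains and inhomogeneous boundary values. It is deduced from the classical constant exponent theorem by the product rule, the Sobolev embedding and Chebyshev's inequality. The same argument covers the Poisson problem.
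\end{abstract}

\maketitle

\section{Introduction}

The spaces $L^\pp$ and $W^{k,\pp}$ are the natural setting for problems whose growth varies from point to point, such as the variational integrals of Zhikov \cite{Zhi86} and the equations of electrorheological fluids \cite{Ruz00}. Their theory is developed in Kov\'a\v{c}ik, R\'akosn\'{\i}k \cite{KovR91} and in the book \cite{DieHHR11}. For constant exponents, the solvability of the Stokes system in bounded domains goes back to Cattabriga \cite{Cat61}. Diening, Lengeler and R\r{u}\v{z}i\v{c}ka \cite{DieLR11} extended it to log-H\"older continuous exponents, for both strong and weak solutions.

The proof in \cite{DieLR11} takes existence and uniqueness from the constant exponent theorem, but derives the estimates anew. It uses variable exponent versions of the Calder\'on--Zygmund and Agmon--Douglis--Nirenberg theorems, homogeneous Sobolev spaces, fundamental solutions in the whole-space and the half-space, a flattening of the boundary and a compactness argument. A second route is to prove estimates with Muckenhoupt weights and to apply the extrapolation theorem of Cruz-Uribe, Fiorenza, Martell, P\'erez \cite{CruFMP06}. Weighted estimates for the Stokes system can be found in Fr\"ohlich \cite{Fro07}, Byun, So \cite{ByuS17} and Dong, Kim \cite{DonK18}. The last step of this route is short, but it rests on a weighted regularity theory up to the boundary, on extrapolation, and on the boundedness of the maximal operator in variable exponent spaces.

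We show that none of these tools is needed once the constant exponent theorem is granted. Applied to cut-off solutions, that theorem shows that a solution is more integrable on a cube of side $r$ near which the data vanish, with a constant of order $r^{-N}$. Any power $N$ is good enough. To estimate the set where the solution exceeds a level $\lambda\ge1$, we use cubes of side $r=\lambda^{-\varepsilon}$. For small $\varepsilon$ the loss $\lambda^{\varepsilon N}$ is harmless, while for every $\varepsilon>0$ the log-H\"older condition makes $\lambda^{p(x)}$ essentially constant on such cubes. Apart from the constant exponent theorem and basic properties of classical Sobolev spaces, we quote only H\"older's inequality and the duality of $L^\pp$ and $L^\pps$. The proof is the same in all dimensions $n\ge2$.

Several ingredients are known. Splitting a function at height $\lambda$ comes from the Marcinkiewicz interpolation theorem, cf.\ \cite[Chapter~I]{Ste70}. Freezing a log-H\"older exponent on small cubes is the basic device of Diening \cite{Die04}, and Acerbi, Mingione \cite{AceM05} combine it with level set estimates. Replacing kernel bounds by local higher integrability is the idea of Caffarelli, Peral \cite{CafP98} and Shen \cite{She05}, whose arguments use scale invariant estimates, maximal functions and a stopping time. Deriving local estimates from global ones by cut-off functions is standard, see \cite{She05} and, for the Stokes system, \cite[Section~3]{DonK18}. Our contribution is Theorem~\ref{thm:transfer}, which we have not seen in the literature, and the reduction of the Stokes problem to it.

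Section~\ref{sec:spaces} fixes the notation and proves Theorem~\ref{thm:transfer}. Section~\ref{sec:stokes} contains the two main theorems and their proof. The Poisson problem is treated in Section~\ref{sec:poisson}.

\section{Variable exponent spaces}
\label{sec:spaces}

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded domain, and $p$ is a measurable function on $\Omega$ whose infimum $p^-$ and supremum $p^+$ satisfy
\[
1<p^-\le p^+<\infty .
\]
We write $p\in\Plog(\Omega)$ if there is a constant $c_{\log}$ with
\begin{equation}\label{eq:log}
|p(x)-p(y)|\le\frac{c_{\log}}{\ln(e+|x-y|^{-1})}\qquad\text{for all } x\ne y \text{ in }\Omega .
\end{equation}
The modular and the norm of $L^\pp(\Omega)$ are
\[
\rho(h):=\int_\Omega|h(x)|^{p(x)}\,dx,\qquad
\norm{h}_{L^\pp}:=\inf\{\mu>0:\rho(h/\mu)\le1\}.
\]
The space $W^{m,\pp}(\Omega)$ carries the norm $\sum_{i=0}^m\norm{\nabla^ih}_{L^\pp}$, and $W_0^{1,\pp}(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in $W^{1,\pp}(\Omega)$. With $p':=p/(p-1)$ we put $W^{-1,\pp}(\Omega):=(W_0^{1,\pps}(\Omega))^*$. If $\partial\Omega$ is Lipschitz, $\operatorname{tr}W^{m,\pp}(\Omega)$ is the space of traces of functions in $W^{m,\pp}(\Omega)$. The norm of a trace is the infimum of the norms of its extensions.

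Norms are taken over $\Omega$ unless another set is indicated, and $h_\Omega$ is the mean value of $h$. Cubes are open and parallel to the axes, and $aQ$ is the cube concentric with $Q$ whose side is $a$ times as long. Constants $c$ never depend on the functions, cubes or levels under consideration.

For $1\le s\le p^-$ we have $|h|^s\le1+|h|^{p}$, so that
\begin{equation}\label{eq:emb}
\norm{h}_{L^s}^s\le|\Omega|+\rho(h)
\qquad\text{and}\qquad L^\pp(\Omega)\hookrightarrow L^s(\Omega).
\end{equation}
We shall use that $h\mapsto(\phi\mapsto\int_\Omega h\phi\,dx)$ is an isomorphism of $L^\pp(\Omega)$ onto $(L^\pps(\Omega))^*$, see \cite[Section~2]{KovR91}. This statement includes H\"older's inequality and requires no continuity of~$p$.

An operator which is bounded on every $L^q$ need not be bounded on $L^\pp$. An example is $h(x)\mapsto h(-x)$ on the unit ball, if $p$ is continuous and not even. The next theorem shows that a weak form of locality closes this gap.

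\begin{theorem}\label{thm:transfer}
Let $p\in\Plog(\Omega)$ and $1\le s<p^-\le p^+<t<\infty$. Let $T\colon L^s(\Omega)^l\to L^s(\Omega)^m$ be linear, and assume that there are $A,N\ge0$ with the following properties.
\begin{enumerate}
\item[(a)] For $q\in\{s,t\}$ and $h\in L^q(\Omega)^l$ we have $\norm{Th}_{L^q}\le A\norm{h}_{L^q}$.
\item[(b)] If $Q$ is a cube of side $r\le1$ and $h\in L^s(\Omega)^l$ vanishes in $\Omega\cap4Q$, then
\[
\norm{Th}_{L^t(\Omega\cap Q)}\le A\,r^{-N}\norm{h}_{L^s}.
\]
\end{enumerate}
Then $\norm{Th}_{L^\pp}\le c\,\norm{h}_{L^\pp}$ for all $h\in L^\pp(\Omega)^l$, with $c=c(\Omega,p,s,t,A,N)$.
\end{theorem}

\begin{proof}
Let $\rho(h)\le1$. It suffices to prove $\rho(Th/3)\le M$ with a constant $M\ge1$. Indeed, this gives $\norm{Th}_{L^\pp}\le3M$, and the claim follows by homogeneity. Choose $\varepsilon>0$ so small that
\[
\delta:=t-p^+-\varepsilon(Nt+n)>0 .
\]

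Fix $\lambda\ge1$ and put $r:=\lambda^{-\varepsilon}$. Consider those cubes $Q$ of a grid of mesh $r$ which meet $\Omega$, and pick $x_Q\in\Omega\cap Q$. There are at most $c\,r^{-n}$ such cubes, and each point lies in at most $4^n$ of the cubes $4Q$. If $x\in\Omega\cap4Q$, $x\neq x_Q$, then $|x-x_Q|\le4\sqrt n\,r$ and thus
\[
\varepsilon\ln\lambda=\ln(1/r)\le c\,\ln(e+|x-x_Q|^{-1}).
\]
By \eqref{eq:log} we get $|p(x)-p(x_Q)|\ln\lambda\le c$, that is,
\begin{equation}\label{eq:freeze}
c^{-1}\lambda^{p(x)}\le\lambda^{p(x_Q)}\le c\,\lambda^{p(x)}\qquad\text{for }x\in\Omega\cap4Q .
\end{equation}

For each $Q$ write $h=h_1+h_2+h_3$ with
\[
h_1:=h\,\chi_{4Q\cap\{|h|>\lambda\}},\qquad
h_2:=h\,\chi_{4Q\cap\{|h|\le\lambda\}},\qquad
h_3:=h\,\chi_{\Omega\setminus4Q},
\]
and let $\Phi(a):=\min\{a^s,a^t\}$. By \eqref{eq:emb} we have $\norm{h_3}_{L^s}\le c$. Hence Chebyshev's inequality, (a) and (b) yield
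\begin{align*}
\bigl|Q\cap\{|Th|>3\lambda\}\bigr|
&\le\lambda^{-s}\norm{Th_1}_{L^s}^s+\lambda^{-t}\norm{Th_2}_{L^t}^t
+\lambda^{-t}\norm{Th_3}_{L^t(\Omega\cap Q)}^t\\
&\le c\int_{\Omega\cap4Q}\Phi(|h|/\lambda)\,dx+c\,\lambda^{-t}r^{-Nt}.
\end{align*}
We multiply by $\lambda^{p(x_Q)-1}$, use \eqref{eq:freeze} on both sides and sum over $Q$. Since $\lambda^{p^+-1-t}r^{-Nt-n}=\lambda^{-1-\delta}$, the result is
\begin{equation}\label{eq:level}
\int_{\{|Th|>3\lambda\}}\lambda^{p(x)-1}\,dx
\le c\int_\Omega\lambda^{p(x)-1}\Phi(|h|/\lambda)\,dx+c\,\lambda^{-1-\delta}.
\end{equation}

The cubes no longer appear in \eqref{eq:level}, and we integrate over $\lambda\in(1,\infty)$. For $a\ge0$ and $s<q<t$ we have
\[
a^q\le1+q\int_1^\infty\lambda^{q-1}\chi_{\{a>\lambda\}}\,d\lambda,
\qquad
\int_0^\infty\lambda^{q-1}\Phi(a/\lambda)\,d\lambda=\frac{a^q}{q-s}+\frac{a^q}{t-q}.
\]
With $q=p(x)$ and Tonelli's theorem we conclude that
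\[
\rho(Th/3)\le|\Omega|+c\Bigl(\frac1{p^--s}+\frac1{t-p^+}\Bigr)\rho(h)+\frac c\delta\le M.
\qedhere
\]
\end{proof}

\section{Stokes system}
\label{sec:stokes}

From now on $\partial\Omega$ is of class $C^{1,1}$, with outer normal $\nu$. We consider the problem
\begin{equation}\label{eq:stokes}
\Delta v-\nabla\pi=f\ \text{ in }\Omega,\qquad
\dv v=g\ \text{ in }\Omega,\qquad
v=v_0\ \text{ on }\partial\Omega,
\end{equation}
for data subject to
\begin{equation}\label{eq:comp}
\int_\Omega g\,dx=\int_{\partial\Omega}v_0\cdot\nu\,d\omega .
\end{equation}
The following two theorems are the main results of \cite{DieLR11}.

\begin{theorem}\label{thm:strong}
Suppose that $p\in\Plog(\Omega)$, and that $f\in L^\pp(\Omega)^n$, $g\in W^{1,\pp}(\Omega)$ and $v_0\in\operatorname{tr}W^{2,\pp}(\Omega)^n$ fulfil \eqref{eq:comp}. Then \eqref{eq:stokes} has exactly one strong solution $(v,\pi)\in W^{2,\pp}(\Omega)^n\times W^{1,\pp}(\Omega)$ with $\pi_\Omega=0$. With $c=c(\Omega,p)$ we have
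\[
\norm{v}_{W^{2,\pp}}+\norm{\pi}_{W^{1,\pp}}
\le c\bigl(\norm{f}_{L^\pp}+\norm{g}_{W^{1,\pp}}+\norm{v_0}_{\operatorname{tr}W^{2,\pp}}\bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:weak}
Suppose that $p\in\Plog(\Omega)$, and that $f\in W^{-1,\pp}(\Omega)^n$, $g\in L^\pp(\Omega)$ and $v_0\in\operatorname{tr}W^{1,\pp}(\Omega)^n$ fulfil \eqref{eq:comp}. Then \eqref{eq:stokes} has exactly one weak solution $(v,\pi)\in W^{1,\pp}(\Omega)^n\times L^\pp(\Omega)$ with $\pi_\Omega=0$. With $c=c(\Omega,p)$ we have
\[
\norm{v}_{W^{1,\pp}}+\norm{\pi}_{L^\pp}
\le c\bigl(\norm{f}_{W^{-1,\pp}}+\norm{g}_{L^\pp}+\norm{v_0}_{\operatorname{tr}W^{1,\pp}}\bigr).
\]
\end{theorem}

Boundary values are understood as traces. A \emph{strong solution} satisfies the differential equations almost everywhere. For a \emph{weak solution} the first equation means
\begin{equation}\label{eq:weak}
\int_\Omega\nabla v:\nabla\phi-\pi\dv\phi\,dx=-\langle f,\phi\rangle
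\qquad\text{for all }\phi\in W_0^{1,\pps}(\Omega)^n .
\end{equation}
Both sides are continuous in $\phi$, and $C_0^\infty(\Omega)$ is dense in $W_0^{1,\pps}(\Omega)$ by definition. So \eqref{eq:weak} just says that $\Delta v-\nabla\pi=f$ in the sense of distributions.

We treat both theorems together, with $k=1$ for strong and $k=0$ for weak solutions. It is enough to consider
\begin{equation}\label{eq:hom}
v_0=0,\qquad g_\Omega=0 .
\end{equation}
Indeed, let $w\in W^{k+1,\pp}(\Omega)^n$ be an extension of $v_0$ whose norm is at most twice that of $v_0$. Then $(v,\pi)$ solves \eqref{eq:stokes} if and only if $(v-w,\pi)$ solves it for the data $(f-\Delta w,\,g-\dv w,\,0)$. Here $g-\dv w$ has mean value zero by \eqref{eq:comp}, and
\[
\norm{\Delta w}_{W^{k-1,\pp}}+\norm{\dv w}_{W^{k,\pp}}\le c\,\norm{w}_{W^{k+1,\pp}},
\]
where H\"older's inequality is used for $k=0$.

For a constant exponent $1<q<\infty$ we set
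\begin{align*}
X^q&:=\bigl(W^{k+1,q}(\Omega)\cap W_0^{1,q}(\Omega)\bigr)^n\times W^{k,q}(\Omega),\\
Y^q&:=W^{k-1,q}(\Omega)^n\times W^{k,q}(\Omega).
\end{align*}
For $u=(v,\pi)\in X^q$ let
\[
Su:=(\Delta v-\nabla\pi,\ \dv v),\qquad
Ju:=(v,\dots,\nabla^{k+1}v,\ \pi,\dots,\nabla^k\pi).
\]
We equip $X^q$ with the norm $\norm{u}_{X^q}:=\norm{Ju}_{L^q}$. The only result on the Stokes system which we quote is the classical one. It is due to Cattabriga \cite{Cat61}, cf.\ \cite[Theorem~IV.6.1]{Gal94}. For $C^{1,1}$ domains in any dimension see Amrouche, Girault \cite{AmrG91}, \cite{AmrG94}.

\begin{theorem}\label{thm:classical}
Let $k\in\{0,1\}$ and $1<q<\infty$. For each $(f,g)\in Y^q$ with $g_\Omega=0$ there is exactly one $u=(v,\pi)\in X^q$ with $Su=(f,g)$ and $\pi_\Omega=0$. It satisfies $\norm{u}_{X^q}\le c(\Omega,q)\norm{(f,g)}_{Y^q}$.
\end{theorem}

We denote this solution by $R(f,g)$. The spaces $X^q$ and $Y^q$ decrease as $q$ increases, so by uniqueness $R(f,g)$ does not depend on $q$. If $u=(v,\pi)\in X^s$, then $(\dv v)_\Omega=0$ and $u=RSu+(0,\pi_\Omega)$. Hence, for $1<s\le q<\infty$,
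\begin{equation}\label{eq:reg}
u\in X^s,\ Su\in Y^q\quad\Longrightarrow\quad
u\in X^q,\ \ \norm{u}_{X^q}\le c\bigl(\norm{Su}_{Y^q}+|\pi_\Omega|\bigr).
\end{equation}
This has the following local consequence, in which the cube is allowed to meet $\partial\Omega$.

\begin{lemma}\label{lem:local}
Let $1<s<t<\infty$ and let $Q$ be a cube of side $r\le2$. Let $u\in X^s$ and $Su=(f,g)$, where $f=0$ in $\Omega\cap2Q$ and $g\in W^{k,t}(\Omega\cap2Q)$. Then, with $c=c(\Omega,s,t)$,
\[
\norm{Ju}_{L^t(\Omega\cap Q)}\le c\,r^{-3n}\bigl(\norm{u}_{X^s}+\norm{g}_{W^{k,t}(\Omega\cap2Q)}\bigr).
\]
\end{lemma}

\begin{proof}
We pass from $s$ to $t$ in $n$ steps. For $j=0,\dots,n$ put
\[
\frac1{q_j}:=\frac1s-\frac jn\Bigl(\frac1s-\frac1t\Bigr),\qquad Q_j:=\Bigl(2-\frac jn\Bigr)Q .
\]
Since $0<1/q_{j-1}-1/q_j<1/n$, the Sobolev embedding (for $m=0$, its dual) gives
\begin{equation}\label{eq:sob}
W^{m,q_{j-1}}(\Omega)\hookrightarrow W^{m-1,q_j}(\Omega),\qquad m=0,1,2 .
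\end{equation}
Let $\eta_0:=1$. For $j\ge1$ choose $\eta_j\in C_0^\infty(Q_{j-1})$ with $\eta_j=1$ in $Q_j$ and $|\nabla^i\eta_j|\le c\,r^{-3}$ for $0\le i\le3$. Put $u_j=(v_j,\pi_j):=\eta_ju\in X^s$. For $j\ge1$ we have $\eta_jf=0$, and $u=u_{j-1}$ in $\Omega\cap Q_{j-1}$. Therefore the product rule gives $Su_j=(a_j,\ b_j+\eta_jg)$ with
\[
a_j:=2(\nabla v_{j-1})\nabla\eta_j+v_{j-1}\Delta\eta_j-\pi_{j-1}\nabla\eta_j,
\qquad b_j:=v_{j-1}\cdot\nabla\eta_j .
\]
Assume that $u_{j-1}\in X^{q_{j-1}}$, which is true for $j=1$. These formulas and $\pi_j=\eta_j\pi_{j-1}$ show that
\[
\norm{a_j}_{W^{k,q_{j-1}}}+\norm{b_j}_{W^{k+1,q_{j-1}}}+|(\pi_j)_\Omega|
\le c\,r^{-3}\norm{u_{j-1}}_{X^{q_{j-1}}}.
\]
By \eqref{eq:sob} the same bound holds for $\norm{(a_j,b_j)}_{Y^{q_j}}$. As $q_j\le t$, we also have $\norm{\eta_jg}_{W^{k,q_j}}\le c\,r^{-3}\norm{g}_{W^{k,t}(\Omega\cap2Q)}$. Now \eqref{eq:reg} yields $u_j\in X^{q_j}$ and
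\[
\norm{u_j}_{X^{q_j}}\le c\,r^{-3}\bigl(\norm{u_{j-1}}_{X^{q_{j-1}}}+\norm{g}_{W^{k,t}(\Omega\cap2Q)}\bigr).
\]
The lemma follows by iteration, because $q_0=s$, $q_n=t$, $u_0=u$, and $u_n=u$ in $\Omega\cap Q$.
\end{proof}

It remains to write the solution operator as an operator on Lebesgue spaces, so that Theorem~\ref{thm:transfer} applies.

\begin{proof}[Proof of Theorems \ref{thm:strong} and \ref{thm:weak}]
Fix $1<s<p^-\le p^+<t<\infty$ and assume \eqref{eq:hom}. By \eqref{eq:emb} the difference of two solutions belongs to $X^s$, so uniqueness follows from Theorem~\ref{thm:classical}. We prove existence and the estimates by bounding $JR(f,g)$ in $L^\pp$.

\smallskip
\emph{Weak solutions} ($k=0$). For $h=(f_0,F,\gamma)\in L^s(\Omega)^n\times L^s(\Omega)^{n\times n}\times L^s(\Omega)$ define
\[
Th:=JR(f_0+\dv F,\ \gamma-\gamma_\Omega).
\]
Condition (a) of Theorem~\ref{thm:transfer} holds by Theorem~\ref{thm:classical}. If $h$ vanishes in $\Omega\cap4Q$, then the data equal $(0,-\gamma_\Omega)$ there, and $|\gamma_\Omega|\le c\norm{h}_{L^s}$. So Lemma~\ref{lem:local} gives (b) with $N=3n$. Hence $T$ is bounded on $L^\pp$.

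Let $f$ and $g$ be as in Theorem~\ref{thm:weak}. The map $\phi\mapsto(\phi,\nabla\phi)$ identifies $W_0^{1,\pps}(\Omega)^n$ with a subspace of $L^\pps(\Omega)^{n+n^2}$. By the Hahn--Banach theorem and duality we can thus write $f=f_0+\dv F$ with $\norm{f_0}_{L^\pp}+\norm{F}_{L^\pp}\le c\norm{f}_{W^{-1,\pp}}$. In particular $(f,g)\in Y^s$, and
\[
\norm{JR(f,g)}_{L^\pp}=\norm{T(f_0,F,g)}_{L^\pp}\le c\bigl(\norm{f}_{W^{-1,\pp}}+\norm{g}_{L^\pp}\bigr).
\]

\smallskip
\emph{Strong solutions} ($k=1$). Here we need an operator which acts on all vector fields and recovers $g$ from $\nabla g$. The Stokes system itself provides one. For $G\in L^s(\Omega)^n$ let $PG$ be the pressure component of $R(-G,0)$. Then $(PG)_\Omega=0$, and $P$ is bounded from $L^q(\Omega)^n$ to $W^{1,q}(\Omega)$ for $q\in\{s,t\}$. Since $S(0,g)=(-\nabla g,0)$, uniqueness gives
\begin{equation}\label{eq:P}
P\nabla g=g\qquad\text{for all }g\in W^{1,s}(\Omega)\text{ with }g_\Omega=0 .
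\end{equation}
For $h=(f,G)\in L^s(\Omega)^{2n}$ define
\[
Th:=JR(f,PG).
\]
Again (a) holds by Theorem~\ref{thm:classical}. Let $Q$ have side $r\le1$ and let $h$ vanish in $\Omega\cap4Q$. We apply Lemma~\ref{lem:local} first to $R(-G,0)$ with the cube $2Q$, and then to $R(f,PG)$ with the cube $Q$. This gives
\begin{align*}
\norm{PG}_{W^{1,t}(\Omega\cap2Q)}&\le c\,r^{-3n}\norm{h}_{L^s},\\
\norm{Th}_{L^t(\Omega\cap Q)}&\le c\,r^{-3n}\bigl(\norm{h}_{L^s}+\norm{PG}_{W^{1,t}(\Omega\cap2Q)}\bigr)
\le c\,r^{-6n}\norm{h}_{L^s}.
\end{align*}
So (b) holds with $N=6n$, and $T$ is bounded on $L^\pp$. For $f$ and $g$ as in Theorem~\ref{thm:strong} we obtain from \eqref{eq:P}
\[
\norm{JR(f,g)}_{L^\pp}=\norm{T(f,\nabla g)}_{L^\pp}\le c\bigl(\norm{f}_{L^\pp}+\norm{\nabla g}_{L^\pp}\bigr).
\qedhere
\]
\end{proof}

\begin{remark}
Smoothness of $\partial\Omega$ beyond Lipschitz continuity entered only through Theorem~\ref{thm:classical}, and only for $q\in[s,t]$. Thus Theorem~\ref{thm:strong} or \ref{thm:weak} remains true in any bounded Lipschitz domain in which the corresponding case of Theorem~\ref{thm:classical} holds for all $q$ in a neighbourhood of $[p^-,p^+]$.
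\end{remark}

\section{Poisson problem}
\label{sec:poisson}

The results of \cite{DieLR11} on the problem
\begin{equation}\label{eq:poisson}
-\Delta v=f\ \text{ in }\Omega,\qquad v=v_0\ \text{ on }\partial\Omega,
\end{equation}
are obtained by omitting the pressure. As before, $\partial\Omega$ is of class $C^{1,1}$, and $k=1$ and $k=0$ correspond to strong and weak solutions.

\begin{theorem}
Suppose that $p\in\Plog(\Omega)$, $k\in\{0,1\}$, $f\in W^{k-1,\pp}(\Omega)$ and $v_0\in\operatorname{tr}W^{k+1,\pp}(\Omega)$. Then \eqref{eq:poisson} has exactly one solution $v\in W^{k+1,\pp}(\Omega)$. With $c=c(\Omega,p)$ we have
\[
\norm{v}_{W^{k+1,\pp}}\le c\bigl(\norm{f}_{W^{k-1,\pp}}+\norm{v_0}_{\operatorname{tr}W^{k+1,\pp}}\bigr).
\]
\end{theorem}

\begin{proof}
Subtracting an extension of the boundary values, we may assume that they vanish. For $1<q<\infty$ the operator $S:=-\Delta$ is an isomorphism of $X^q:=W^{k+1,q}(\Omega)\cap W_0^{1,q}(\Omega)$ onto $Y^q:=W^{k-1,q}(\Omega)$, see \cite[Theorem~9.15]{GilT01} for $k=1$ and \cite{JerK95} for $k=0$. This gives uniqueness. Let $R:=S^{-1}$ and $Jv:=(v,\dots,\nabla^{k+1}v)$. Lemma~\ref{lem:local} and its proof remain valid when $\pi$, $g$ and $b_j$ are deleted. Hence the operators $Tf:=JRf$ for $k=1$ and $T(f_0,F):=JR(f_0+\dv F)$ for $k=0$ satisfy (a) and (b) with $N=3n$. The assertion follows from Theorem~\ref{thm:transfer}, where for $k=0$ we write $f=f_0+\dv F$ as above.
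\end{proof}

\end{document}
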